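\documentclass[12pt,tightenlines,eqsecnum,nofootinbib,amsmath,amssymb,aps,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Kasner Dynamics from Anisotropic Spinfoam Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacuum Bianchi I dynamics is derived from the Lorentzian EPRL-FK/KKL spinfoam model. Two Daisy graphs are joined by a 2-complex with eight vertices, dual to a causally regular spacetime whose polyhedra are all spacelike. The bulk spins and intertwiners are summed under a smooth cutoff, without symmetry reduction. For large spins and small curvature the amplitude is shown, with error bounds, to be a lapse integral of the exponentiated Bianchi I Hamilton function. It does not factorize, and it is concentrated on pairs of geometries that lie on a Kasner solution.
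\end{abstract}

\maketitle

\section{Introduction}

Spinfoam models \cite{EPRL,FK,KKL,Zakopane} define the dynamics of loop quantum gravity by a sum over labelled 2-complexes. The Einstein equations are not built into this definition, and cosmology is the simplest setting in which to look for them \cite{BRV}. A flat isotropic vacuum universe is static, so the first vacuum test that involves evolution is the Bianchi I model. Rennert and Sloan \cite{RS} placed its initial and final geometries on two Daisy graphs, each with one node and three closed links. They joined these by a single vertex and found the boundary term of the gravitational action in the phase of the amplitude. That amplitude is, however, a product of six functions, one for each link. The phase is present whether or not the boundary data solve the field equations, and the modulus is a Gaussian in the extrinsic curvature, centred on zero. It therefore does not single out the Kasner solutions. Factorization had been criticized in \cite{Hellmann}, and \cite{RS} concludes that an integration is missing.

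Later work has supplied bulk degrees of freedom in several ways. The Friedmann equations were recovered from the Euclidean model, with the state sum restricted to isotropic frusta \cite{BKR}. Lorentzian isotropic universes were studied with effective amplitudes built from the Regge action \cite{DP}, and in three dimensions \cite{JSS}. These studies suggest that a causally regular cosmology needs timelike building blocks \cite{JS,JSS}. The closest work is that of Han, Liu, Qu, Vidotto and Zhang \cite{HLQVZ}, who obtained an effective isotropic Friedmann equation numerically from complex critical points. They use the extension of the model to timelike tetrahedra, whose group integrals they have to cut off. For Bianchi I there are classical Regge solutions \cite{GM,Gentle}, and a vertex expansion that starts from loop quantum cosmology \cite{CHN}. We know of no derivation of the Bianchi I constraint from the Lorentzian spinfoam amplitude.

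Here we give one, with the same boundary graphs as in \cite{RS}. Let $\lambda$ be the scale of the spins and let $\Delta\beta_k$ be the changes of the three logarithmic scale factors. We prove that the amplitude behaves as
\begin{equation}
W \simeq \lambda^{-52}\int dN\,\omega(N)\,\exp\Big[-\frac{i\gamma\lambda}{N}\big(\Delta\beta_1\Delta\beta_2+\Delta\beta_2\Delta\beta_3+\Delta\beta_3\Delta\beta_1\big)\Big]
\end{equation}
when $\lambda|\Delta\beta|^4\ll1$ and each area changes appreciably. The precise statement is Eq.(\ref{main}). The exponent is the Hamilton function of general relativity at lapse $N$, and the lapse integral is what remains of the sum over bulk spins. The weight $\omega$ depends on a smooth cutoff in that sum.

The construction rests on a decomposition of $T^3\times[0,1]$ that is causally regular although all of its polyhedra are spacelike. The ordinary Lorentzian model then applies, and its group integrals converge. The idea of joining a lattice to its dual on the next slice comes from null-strut calculus \cite{KLM}. That curved geometries contribute only when (spin)$\times$(deficit angle)$^2$ is small, and that they do so through complex critical points, is known from \cite{Han,ADH,HHLQ}. Our analysis of the vertex builds on \cite{Barrett,DS,KS}.

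Section \ref{theory} collects the formulae and the stationary phase theorem that we need. Section \ref{classical} treats the classical model and its discretization. The amplitude is evaluated in section \ref{model}, and section \ref{discussion} discusses the scope of the result. The estimates for large boosts and the solution of the critical point equations are in the appendices.

\section{General theory}
\label{theory}

Throughout, $(k,l,m)$ denotes a permutation of $(1,2,3)$, the $\sigma_k$ are the Pauli matrices, and the Barbero-Immirzi parameter $\gamma>0$ is fixed. Lengths are measured in units of $\sqrt{8\pi G\hbar\gamma\lambda}$, so that a spin $j$ has area $j/\lambda$.

\subsection{Spinfoam amplitude}

Consider a 2-complex with vertices $v$, edges $e$ and oriented faces $f$. A wedge is a passage of a face through a vertex, entering along an edge $e$ and leaving along an edge $e'$. The edges and wedges at $v$ are the nodes and links of its vertex graph. We insert a resolution of the identity in SU(2) coherent states \cite{LS} wherever a face runs along a bulk edge. The EPRL-FK/KKL amplitude \cite{Zakopane} becomes
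\begin{align}
W&=\sum_{j_f}\prod_f(2j_f+1)\int\prod_{ef}(2j_f+1)\,dn_{ef}\;\prod_vA_v\,,\label{W}\\
A_v&=\int{\prod_e}'dg_{ve}\prod_{\text{wedges}}P_{j_f}\big(n_{ef},\,g_{ve}^{-1}g_{ve'},\,n_{e'f}\big)\,.
\end{align}
The sum and the first product run over bulk faces. The $n_{ef}$ are unit vectors, $g_{ve}\in\mathrm{SL}(2,\mathbb C)$, and the prime means that one $g_{ve}$ at each vertex is held fixed. Choose $u\in\mathrm{SU}(2)$ rotating $\hat e_3$ into $n$ and let $\xi=u\,(1,0)^T$, and likewise for $n'$. The wedge function is the matrix element of $Y_\gamma^\dagger\mathcal D^{(\gamma j,j)}(G)Y_\gamma$ between coherent states. It is given by \cite{Barrett,DS}
\begin{equation}
P_j(n,G,n')=(2j+1)\int_{\mathbb{CP}^1}\frac{dz}{\|G^\dagger z\|^2}\,e^{ij\phi}\,,\qquad
e^{i\phi/2}=\frac{\langle\xi,z\rangle\langle G^\dagger z,\xi'\rangle}{\|G^\dagger z\|^{1-i\gamma}}\,,
\label{P}
\end{equation}
with $\|z\|=1$ and the normalized invariant measure. The total exponent is $i\lambda\Phi$, where
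\begin{equation}
\Phi=\sum_f\frac{j_f}{\lambda}\,\phi_f\,,\qquad \phi_f=\sum_{\text{wedges of }f}\phi\,,\qquad \mathrm{Im}\,\Phi\ge0\,.
\end{equation}
Here the sum over $f$ includes the boundary faces.

\subsection{Critical points and stationary phase}

For each wedge put $M=u^{-1}Gu'$ and $z\propto u\,(1,\zeta)^T$. With $y=M_{00}+M_{10}\bar\zeta$ and $y'=M_{01}+M_{11}\bar\zeta$ we have
\begin{equation}
\phi=2\arg y+2\gamma\ln|y|+(i+\gamma)\ln\big(1+|y'/y|^2\big)+(i-\gamma)\ln\big(1+|\zeta|^2\big)\,.
\label{phi}
\end{equation}
Thus $\mathrm{Im}\,\phi=0$ exactly when $\zeta=M_{01}=0$, and stationarity in $\zeta$ then requires $M_{10}=0$. So at a critical point
\begin{equation}
\zeta=0\,,\qquad M=e^{(\vartheta+i\varphi)\sigma_3/2}\,,\qquad \phi=\varphi+\gamma\vartheta
\label{diag}
\end{equation}
for every wedge. The variation $g_{ve}\to g_{ve}\,e^{\vec Y\cdot\vec\sigma/2}$, $\vec Y\in\mathbb C^3$, changes $\ln M_{00}$ by $\pm\vec Y\cdot n_{ef}/2$. It gives the closure condition
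\begin{equation}
\sum_f\pm\,j_f\,n_{ef}=0\,,
\label{closure}
\end{equation}
where the sign tells whether $f$ leaves or enters $v$ along $e$. A variation of $n_{ef}$ changes the phases of two consecutive wedges by opposite amounts and gives no new condition. The derivative of $\Phi$ with respect to $j_f/\lambda$ is $\phi_f$.

We also need the kernel of the Hessian $\Phi''$ at a real critical point. The following argument is due to Kami\'nski and Sahlmann \cite{KS}. If $\Phi''\dot X=0$, then $\dot X^\dagger(\mathrm{Im}\,\Phi'')\dot X=0$. Since $\mathrm{Im}\,\Phi''\ge0$, the vector $\dot X$ is annihilated by the real and imaginary parts of $\Phi''$ separately, and we may take it to be real. By Eq.(\ref{phi}), $\dot\zeta=\dot M_{01}=0$ for every wedge, so the last two terms of Eq.(\ref{phi}) do not contribute to $\Phi''\dot X$. The $\zeta$ components of $\Phi''\dot X=0$ now give $\dot M_{10}=0$, and the $g$ components give the linearization of Eq.(\ref{closure}). Hence the kernel is spanned by first order deformations that preserve Eqs.(\ref{diag}) and (\ref{closure}).

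Finally we recall the stationary phase theorem with parameters \cite[Lemma 7.7.8 and Theorem 7.7.12]{Hormander}. Let $\Phi(X,r)$ be analytic in $X\in\mathbb R^d$ and in real parameters $r$, with $\mathrm{Im}\,\Phi\ge0$. Suppose that $\mathrm{Im}\,\Phi=0$, $\partial_X\Phi=0$ and $\det\partial_X^2\Phi\ne0$ at some point. For smooth $\varrho$ supported near that point,
\begin{equation}
\int dX\,\varrho\,e^{i\lambda\Phi}=\lambda^{-d/2}\Big[\varrho_0(r)\,e^{i\lambda\Phi_0(r)}+O(\lambda^{-1})\Big]
\label{SP}
\end{equation}
uniformly in $r$. Here $\Phi_0(r)$ is the value of $\Phi$ at the nearby complex solution $Z(r)$ of $\partial_X\Phi=0$, and $\mathrm{Im}\,\Phi_0\ge0$. The function $\varrho_0$ is smooth. It equals $\varrho\,\det(\partial_X^2\Phi/2\pi i)^{-1/2}$ at $Z(r)$ whenever $Z(r)$ is real.

\section{Classical Bianchi I cosmology}
\label{classical}

\subsection{Hamilton function and Kasner solution}

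Take $ds^2=-dt^2+\sum_ke^{2\beta_k}dx_k^2$ on the unit three torus, and let $V=e^{\beta_1+\beta_2+\beta_3}$. The action, including its boundary term, is $S=\hbar\gamma\lambda\,\cS$ with
\begin{equation}
\cS=-\int dt\,V\sum_{k<l}\dot\beta_k\dot\beta_l\,.
\end{equation}
In the time variable $\int dt/V$ this describes a free particle. Let $N$ be the total lapse of this time, and let the edge lengths of the torus change from $a_k$ to $b_k$. The Hamilton function at fixed $N$ is
\begin{equation}
\cS(b,a;N)=-\frac{\K}{N}\,,\qquad \K=\sum_{k<l}\Delta\beta_k\,\Delta\beta_l\,,\qquad \Delta\beta_k=\ln\frac{b_k}{a_k}\,.
\label{HJ}
\end{equation}
Variation of $N$ gives the Hamiltonian constraint $\K=0$. The exponents $\kappa_k=\Delta\beta_k/\Delta\ln V$ add up to one, and
\begin{equation}
\K=\tfrac12(\Delta\ln V)^2\big(1-\kappa_1^2-\kappa_2^2-\kappa_3^2\big)\,.
\label{kasner}
\end{equation}
So for $a\ne b$ the constraint holds exactly when $a$ and $b$ are two slices of a Kasner solution. In minisuperspace quantum cosmology it is imposed by integrating $e^{iS/\hbar}$ over $N$ \cite{Halliwell}.

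\subsection{A decomposition with spacelike polyhedra}

The torus is a product of three circles. On each circle let two points start together at the initial time, move in opposite directions, and meet again at the final time. They cut the circle into a growing arc, $\nu_k=+$, and a shrinking arc, $\nu_k=-$. The products of three arcs sweep out eight 4-cells, labelled by $\nu\in\{\pm\}^3$.

We give these cells flat geometries which depend on $a$, $b$ and four bulk parameters $\mu,w_1,w_2,w_3$. In the cell $\nu$, put $x_k=a_k$ if $\nu_k=-$ and $x_k=b_k$ if $\nu_k=+$. For $s=\pm$ define
\begin{equation}
d_{ks}=\frac{x_k}{2}+\frac{s\,w_k}{x_k}\,,\qquad T(x)^2=\sum_k\Big(\frac{x_k^2}{4}+\frac{w_k^2}{x_k^2}\Big)-\mu\,.
\end{equation}
The cell is the convex polytope in Minkowski space given by $0\le t\le T$ and
\begin{equation}
-d_{k-}\frac tT\le X_k\le d_{k+}\frac tT\quad(\nu_k=+)\,,\qquad
d_{k+}\frac tT\le X_k\le x_k-d_{k-}\frac tT\quad(\nu_k=-)\,.
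\end{equation}
We assume $0<T<d_{ks}$ and call the resulting geometry a \emph{slab}. The parameter $\mu$ controls the lapse and $w$ is a shift.

Each cell has six \emph{walls} $(k,s)$, on which $X_k=s\,d_{ks}t/T+\text{const}$. They are spacelike, with future normals
\begin{equation}
(\cosh\eta_{ks},\,s\sinh\eta_{ks}\,\hat e_k)\,,\qquad \tanh\eta_{ks}=T/d_{ks}\,.
\end{equation}
A wall $(k,s)$ is a past boundary of its cell if $\nu_k=+$ and a future boundary if $\nu_k=-$. In its rest frame it is described by $d_{l\pm}$, $d_{m\pm}$ and $d_{ks}^2-T^2$, none of which depends on $x_k$. It can therefore be glued to the wall $(k,s)$ of the cell with $\nu_k$ reversed. This gives 24 bulk polyhedra. They are tetrahedra if $\nu_l\ne\nu_m$, and pyramids over a boundary rectangle if $\nu_l=\nu_m$. The cells $(-,-,-)$ and $(+,+,+)$ have a seventh facet, the initial or final box.

Two walls $(l,s_l)$ and $(m,s_m)$ meet in a triangle with base $x_k$ and height $\rho$. Suppressing the signs $s$,
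\begin{equation}
\rho^2=d_l^2+d_m^2-T^2=\mu+s_lw_l+s_mw_m-\frac{x_k^2}{4}-\frac{w_k^2}{x_k^2}\,.
\label{rho}
\end{equation}
The boost angle $\Theta$ between the two walls satisfies
\begin{equation}
\cosh\Theta=\cosh\eta_l\cosh\eta_m\,,\qquad \tanh\Theta=\frac{T\rho}{d_ld_m}\,.
\label{Theta}
\end{equation}
There are 24 such triangles, labelled by $(k,\nu_k;s_l,s_m)$. Each is shared by the four cells with $\nu_l,\nu_m=\pm$. One of these contains its future light cone and one its past light cone, so the slab is causally regular. Three walls meet in a \emph{strut}. The eight struts have squared lengths $\mu+\sum_ks_kw_k$.

\subsection{Regge action}

As in \cite{Barrett}, a wedge is called thick if its two facets are both past or both future boundaries of the cell, and thin otherwise. Let $\vartheta$ be the boost angle between their future normals, counted positively for thick wedges and negatively for thin ones. The Regge action $\cS_R$, with its boundary term, is the sum of area times $\vartheta$ over all wedges.

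A triangle has $\vartheta=\nu_l\nu_m\Theta$. A boundary rectangle normal to $\hat e_k$ has area $x_lx_m$ and occurs in the cells with $\nu_l=\nu_m$. Its total angle in such a cell is $-\nu_l\nu_kE_k$, where $E_k=\eta_{k+}+\eta_{k-}$. The rectangles of one cell therefore contribute $-\frac12\sum_k(\nu_l+\nu_m)\nu_k\,x_lx_mE_k$. We collect the coefficient of each product $\nu_l\nu_m$ and use $d_{l+}+d_{l-}=x_l$, which gives
\begin{equation}
\cS_R=\sum_\nu\sum_k\sum_{s_l,s_m}\nu_l\nu_m\,\frac{x_k}{2}\,F\,,\qquad F(d_l,d_m,\rho)=\rho\,\Theta-d_m\eta_l-d_l\eta_m\,.
\end{equation}
By Eq.(\ref{rho}), $\rho$ is the same in the four cells around a triangle. So the sum over $\nu_l,\nu_m$ is a mixed second difference of $F$ at fixed $\rho$. Differentiating the first of Eqs.(\ref{Theta}) gives $\rho\,d\Theta=d_m\,d\eta_l+d_l\,d\eta_m$. Hence
\begin{equation}
\frac{\partial F}{\partial\rho}=\Theta\,,\qquad \frac{\partial F}{\partial d_l}=-\eta_m\,,\qquad
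\frac{\partial^2F}{\partial d_l\,\partial d_m}=-\frac{d_m^2/T-T}{d_m^2-T^2}=-\frac1T\,.
\end{equation}
We write the second difference as a double integral and use $\sum_s\partial d_{ls}/\partial x_l=1$. The result is the exact formula
\begin{equation}
\cS_R=-\frac12\sum_k\ \sum_{x_k=a_k,\,b_k}x_k\int_{a_l}^{b_l}\!\int_{a_m}^{b_m}\frac{dx_l\,dx_m}{T(x)}\,.
\label{SR}
\end{equation}

Now let $b-a=O(\epsilon)$ and $\bar x=(a+b)/2$. Eq.(\ref{SR}) is even in $b-a$ at fixed $\bar x,\mu,w$, and $\Delta\beta_k=(b_k-a_k)/\bar x_k+O(\epsilon^3)$. Thus
\begin{equation}
\cS_R=-\frac{\K}{N}+O(\epsilon^4)\,,\qquad N=\frac{T(\bar x)}{\bar x_1\bar x_2\bar x_3}\,.
\label{SRexp}
\end{equation}
The deficit angle of a triangle is a mixed second difference of $\Theta$, so
\begin{equation}
\delta_f=\sum_{\nu_l,\nu_m}\nu_l\nu_m\Theta=O(\epsilon^2)\,.
\label{deficit}
\end{equation}

\section{The Model}
\label{model}

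\subsection{Approximations}

\subsubsection{Graph}

Each boundary carries the Daisy graph dual to its box. The link $k$ has an integer spin and the coherent state $|j,\hat e_k\rangle$ at both ends. These are the states which make up the heat kernel states of \cite{RS} in their large $\mathrm{Im}\,z$ form. We write $W(j',j)$ for the amplitude (\ref{W}) with initial spins $j_k$ and final spins $j_k'$. The areas
\begin{equation}
p_k=j_k/\lambda=a_la_m\,,\qquad p_k'=j_k'/\lambda=b_lb_m
\end{equation}
define $a$ and $b$, and hence $\K$.

\subsubsection{Vertex}

We use the 2-complex dual to the slab. It has 8 vertices, 24 bulk edges, 24 bulk faces and 6 boundary faces. Every vertex graph contains the octahedral graph formed by the six walls. For $\nu=\pm(1,1,1)$ there is one more node, linked to all six. Otherwise there is one more link, which joins $(k,+)$ to $(k,-)$ for the direction with $\nu_k\ne\nu_l=\nu_m$. Altogether there are 42 group integrations, 114 wedges and 108 bulk normals.

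\subsubsection{Spins}

Fix a static reference slab, with any box $a=b=a^0$, areas $p^0$, shift $w=0$ and height $0<T_0<\frac12\min_ka_k^0$. We require of its three triangle angles that
\begin{equation}
\gamma\,\Theta_k\notin\tfrac\pi2\,\mathbb Z\,.
\label{nonres}
\end{equation}
This excludes only a discrete set of heights. We insert into Eq.(\ref{W}) a smooth cutoff $\chi(j_f/\lambda,n_{ef})\ge0$ on the bulk labels. It is invariant under rotations at each edge, positive at the labels of the reference slab, and supported in a small neighbourhood of them that does not depend on $\lambda$. Inside this neighbourhood all spins and normals vary independently. They need not be symmetric, satisfy closure or describe a geometry. The group integrals are not cut off.

Since $A_v$ is invariant at each node, we may fix one normal at each bulk edge and keep a second, non-parallel one in a fixed plane. This changes the measure by a positive analytic factor.

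\subsection{Holonomies and fluxes}

Every slab gives a solution of Eqs.(\ref{diag}) and (\ref{closure}), with real values of the spins. Let $j_f/\lambda$ be the area of $f$. Take $g_{ve}=e^{s\eta_{ks}\sigma_k/2}$ for the wall $(k,s)$, and $g_{ve}=1$ for the boxes. In the rest frame of the polyhedron $e$, let $n_{ef}$ be the outward normal if the oriented face crosses $e$ towards the future, and the inward normal otherwise. Eq.(\ref{closure}) is then the closure of this polyhedron.

To check Eq.(\ref{diag}), draw the Lorentzian plane orthogonal to $f$ with time upwards and with the face running clockwise. Polyhedra crossed towards the future lie to the left of $f$, and the others lie to the right. So the vectors $g_{ve}n_{ef}$ of a wedge both point to the right and are related by a boost in this plane. Choose each $u_{ef}$ to map $\hat e_1$ along the same side of $f$. Then $M=\pm e^{\vartheta\sigma_3/2}$, where $\vartheta$ is the rapidity of $e'$ minus that of $e$. By convexity it is positive for thick wedges and negative for thin ones, so it is the angle of section \ref{classical}. For $a=b$ the $g_{ve}$ do not depend on $v$, and the product of the $M$ around any face is the identity. The signs $\pm$ therefore multiply to $+1$ around each face, and by continuity they do so for every slab.

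The replacement $g_{ve}\to(g_{ve}^\dagger)^{-1}$ at one vertex gives a second solution, with all $\vartheta$ at that vertex reversed. For each choice of orientations $o_\nu=\pm1$ we thus have a solution with
\begin{equation}
\phi_f=\gamma\sum_{\text{wedges of }f}o_\nu\,\vartheta\,.
\label{phif}
\end{equation}
In particular, $o\equiv\pm1$ gives $\Phi=\pm\gamma\cS_R$, and $\phi_f=\pm\gamma\delta_f$ on the bulk faces.

The appendices establish three facts.
\begin{enumerate}
\item[(i)] Each $A_v$ converges absolutely and is polynomially bounded in the spins. For labels near the reference labels, the group elements outside a fixed compact set contribute an exponentially small amount.
\item[(ii)] At the reference labels, the two solutions above are the only solutions of Eq.(\ref{diag}) at a vertex, up to the signs of the $g_{ve}$ and a common left translation.
\item[(iii)] Near any of these solutions, with the bulk spins and normals left free, every solution of Eqs.(\ref{diag}) and (\ref{closure}) comes from a slab $(a,b,\mu,w)$. The same holds for first order deformations.
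\end{enumerate}

\subsection{Construction of the transition amplitude}

By (i) we may restrict the group integrals to a compact set. By (ii), at the reference labels every point of this set away from the listed solutions has $\mathrm{Im}\,\Phi>0$ or a non-zero derivative in $(g,z)$. This remains true on the support of $\chi$ if the support is small. Integration by parts shows that such points contribute $O(\lambda^{-\infty})$. So $W$ is a sum of $2^8$ terms, one for each orientation $o$, with $(g,z)$ smoothly localized near the corresponding solution. The signs of the $g_{ve}$ give a constant factor and force the spins at each edge to add up to an integer. The allowed bulk spins thus form finitely many cosets of $\mathbb Z^{24}$.

On the reference slab, Eq.(\ref{phif}) for a bulk face reads
\begin{equation}
\phi_f=\gamma\,\Theta_k\sum_{\nu_l,\nu_m}\nu_l\nu_m\,o_\nu\in\{0,\ \pm2\gamma\Theta_k,\ \pm4\gamma\Theta_k\}\,.
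\end{equation}
If this is non-zero for some face, then $e^{i\phi_f}$ stays away from $1$ by Eq.(\ref{nonres}). Repeated summation by parts in $j_f$ makes the term $O(\lambda^{-\infty})$. In the remaining terms all mixed second differences of $o$ vanish, so $o$ is an affine function of $\nu$. As it takes the values $\pm1$, there are eight possibilities,
\begin{equation}
o_\nu=\pm1\qquad\text{or}\qquad o_\nu=\pm\nu_k\,.
\end{equation}
For these the bulk $\phi_f$ are small throughout the domain of integration. We apply Poisson summation on each coset. The non-zero modes add up to $O(\lambda^{-\infty})$, again by parts, and the zero mode is the same for every coset. The spin sums have become integrals.

These integrals have degenerate critical points, because every static slab is critical whatever its lapse and shift. We therefore postpone the integration over four areas, those of the triangles
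\begin{equation}
(3,-;+,+)\,,\quad(3,-;+,-)\,,\quad(3,-;-,+)\,,\quad(1,-;+,+)\,.
\end{equation}
By Eq.(\ref{rho}), at $w=0$ and fixed $a$ their differentials are proportional to $d\mu+dw_1+dw_2$, $d\mu+dw_1-dw_2$, $d\mu-dw_1+dw_2$ and $d\mu+dw_2+dw_3$. These are independent. So the parameters $r$, made up of $p$, $p'$ and the four areas, determine a unique nearby slab. Let $X$ denote all other variables. Their number is
\begin{equation}
d=6\cdot42+2\cdot114+(2\cdot108-3\cdot24)+20=644\,.
\end{equation}
The Hessian in $X$ is non-degenerate. Indeed, by section \ref{theory} its kernel is spanned by first order solutions of Eqs.(\ref{diag}) and (\ref{closure}). By (iii) these are tangent to the family of slabs, and they vanish because $r$ is fixed.

We can now apply Eq.(\ref{SP}). The dimension factors and the spin measure supply $\lambda^{114+108+24+24}=\lambda^{270}$, and the integral over $X$ supplies $\lambda^{-322}$. Hence
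\begin{equation}
\lambda^{52}\,W(j',j)=\sum_{o}\int d^4r\,\varrho_0^{\,o}(r)\,e^{i\lambda\Phi_0^o(r)}+O(\lambda^{-1})\,,
\label{eight}
\end{equation}
where the sum has eight terms and the integral is over the four postponed areas, in a fixed bounded set. For $p=p'$ the critical point is real. There $\varrho_0^{\,o}$ is $\chi$, evaluated on the static slab, times a smooth function without zeros.

\subsection{Amplitude}

Let $|p_k-p_k^0|\le\epsilon$ and $|p_k'-p_k^0|\le\epsilon$. Consider first $o=\pm1$, and let $X_R(r)$ be the real point given by the slab with parameters $r$. At this point $\Phi=\pm\gamma\cS_R$. All derivatives of $\Phi$ in $X$ vanish there, except for those in the spins, which are $\pm\gamma\delta_f=O(\epsilon^2)$. Since the Hessian is invertible, $Z(r)-X_R(r)=O(\epsilon^2)$. Expanding $\Phi$ about $Z(r)$ and using Eq.(\ref{SRexp}), we obtain
\begin{equation}
\Phi_0=\pm\gamma\cS_R+O(\epsilon^4)=\mp\frac{\gamma\K}{N}+O(\epsilon^4)\,.
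\end{equation}
Because $\mathrm{Im}\,\Phi_0\ge0$, dropping the remainder changes the exponential by $O(\lambda\epsilon^4)$. We change variables from the four areas to $(N,w)$. At a cost $O(\epsilon)$ we evaluate $\varrho_0$ and the Jacobian at $p=p'=p^0$. The integral of their product over $w$ defines $\omega(N)$ for $o=+1$ and $\omega(-N)$ for $o=-1$. The function $\omega$ is smooth, with compact support away from $N=0$. It does not vanish at the reference lapse, since $\chi\ge0$ and the other factors have almost constant phase on a small support.

Now let $o=\pm\nu_k$. For $p=p'$, Eq.(\ref{phif}) gives $\phi_f=\pm2\gamma E_k$ on the initial face $k$, the opposite value on the final face $k$, and zero on all other faces. These are the derivatives of $\Phi_0$ with respect to the areas, and $\Phi_0$ itself vanishes. Therefore
\begin{equation}
\Phi_0=\pm2\gamma E_k\,(p_k-p_k')+O(\epsilon^2)\,,
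\end{equation}
and the remainder stays $O(\epsilon^2)$ when differentiated in the four areas. Here $E_k$ refers to the static slab with areas $p$, whose $(T,w)$ we use as integration variables. Note that $\partial E_k/\partial T>0$. We again freeze $\varrho_0$ at a cost $O(\epsilon)$. If $|p_k-p_k'|$ exceeds a large multiple of $\epsilon^2$, one integration by parts in $T$ bounds the term by $O(1/|j_k-j_k'|)$. In every case the term is $O(1)$. The two bounds together give $O\big((1+\lambda\epsilon^2)/(1+|j_k-j_k'|)\big)$.

Adding the eight terms of Eq.(\ref{eight}) proves our main result.

\medskip
\emph{Fix $\gamma>0$, a reference slab satisfying Eq.(\ref{nonres}), and a cutoff $\chi$ as above with sufficiently small support. There are constants $C,\epsilon_0>0$ and a non-zero function $\omega\in C_0^\infty(\mathbb R\setminus\{0\})$ with the following property. If $\lambda^{-1}\le\epsilon\le\epsilon_0$, and the integer boundary spins satisfy $|j_k/\lambda-p_k^0|\le\epsilon$ and $|j_k'/\lambda-p_k^0|\le\epsilon$, then}
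\begin{equation}
\left|\lambda^{52}\,W(j',j)-\int dN\,\omega(N)\,e^{-i\gamma\lambda\K/N}\right|
\le C\left(\epsilon+\lambda\epsilon^4+\sum_k\frac{1+\lambda\epsilon^2}{1+|j_k-j_k'|}\right).
\label{main}
\end{equation}

By Eq.(\ref{HJ}) the exponent is $iS/\hbar$, with $S$ the Hamilton function of the continuum theory. Suppose that each area changes by an amount of order $\epsilon$. The right hand side then tends to zero for $\lambda^{-1}\ll\epsilon\ll\lambda^{-1/4}$. This covers every Kasner solution except the flat ones, because $\Delta\ln p_k=(1-\kappa_k)\Delta\ln V$.

The lapse integral is $\mathcal F(\gamma\lambda\K)$, where $\mathcal F$ is the Fourier transform of a test function of $1/N$. So $\mathcal F$ decreases faster than any power and has only isolated zeros. For $\epsilon\gg\lambda^{-1/2}$ it follows from Eq.(\ref{kasner}) that the amplitude is concentrated on
\begin{equation}
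\kappa_1+\kappa_2+\kappa_3=1\,,\qquad \kappa_1^2+\kappa_2^2+\kappa_3^2=1+O\big(1/\lambda\epsilon^2\big)\,.
\end{equation}
The range of validity includes $\lambda^{-1/3}\ll\epsilon\ll\lambda^{-1/4}$. There the terms of $\lambda\K$ that are cubic in $b-a$ are large, so the amplitude reproduces the Kasner relation beyond its leading order about the static torus.

To compare with \cite{RS}, write $j_k=\lambda p_k^0(1+q_k/\sqrt\lambda)$ and take boundary states $\psi(q)$, $\psi'(q')$ given by fixed Schwartz functions. These include the Gaussian states of \cite{RS} with heat kernel time of order $1/\lambda$ and connection $c_k$ of order $\lambda^{-1/2}$. Their constant phase $-\lambda\sum_kc_kp_k^0$ is the boundary term found there. In this limit
\begin{equation}
\lambda\K\to Q(q'-q)\,,\qquad Q(q)=\frac12\sum_{k<l}q_kq_l-\frac14\sum_kq_k^2\,.
\end{equation}
The error in Eq.(\ref{main}) tends to zero for almost every $(q,q')$ and is bounded by a polynomial in $(q,q')$. Spins with $\epsilon>\epsilon_0$ are negligible by (i). We can therefore pass to the limit in the sums over $j$ and $j'$ by dominated convergence. The Fourier transform of $e^{-i\gamma Q/N}$ is proportional to $|N|^{3/2}e^{iN\sum_{k<l}\pi_k\pi_l/\gamma}$, and we find
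\begin{equation}
\lim_{\lambda\to\infty}\lambda^{49}\sum_{j,j'}\overline{\psi'}\,W\,\psi=\int dN\,\tilde\omega(N)\,\langle\psi'|e^{-iN\hat H}|\psi\rangle\,,\qquad
\hat H=-\frac1\gamma\sum_{k<l}\hat\pi_k\hat\pi_l\,.
\label{operator}
\end{equation}
Here $\hat\pi_k=-i\partial/\partial q_k$, and $\tilde\omega$ is $|N|^{3/2}\omega$ times a non-zero constant on each half line.

A state with phase $e^{-i\sum_kc_kj_k}$ has $\pi_k=-\sqrt\lambda\,c_kp_k^0$. So $\hat H$ is proportional to
\begin{equation}
c_1p_1c_2p_2+c_2p_2c_3p_3+c_3p_3c_1p_1\,,
\end{equation}
the Bianchi I constraint in Ashtekar variables, at the reference areas. The operator in Eq.(\ref{operator}) is a non-zero, rapidly decreasing function of $\hat H$. It suppresses states that violate the constraint and moves the others along $d\ln p_k/dN=(c_lp_l+c_mp_m)/\gamma$, which is the classical equation for $c_k=\gamma\dot a_k$. Being a multiplication operator in $\pi$, it has infinite rank, whereas a factorized amplitude has rank one.

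\section{Discussion}
\label{discussion}

We have evaluated the Lorentzian EPRL-FK/KKL amplitude between two Daisy graphs on a complex with bulk faces. The integration that was missing in \cite{RS} appears as the lapse integral, and it imposes the Hamiltonian constraint. The amplitude relates the initial and final geometries and couples the three directions as the Kasner solution requires. Both signs of the lapse occur, one for each global orientation.

Two properties of the complex made this possible. First, a step in time does not need timelike polyhedra. If successive lattices are staggered and the step is short, spacelike polyhedra give a causally regular spacetime. Second, the gluing enforces a length geometry. A non-simplicial vertex generally has critical points at which angles match but shapes do not \cite{DS}, and volume simplicity constraints have been proposed to remove them \cite{BB}. Here the neighbouring vertices remove them, as appendix \ref{appB} shows.

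The condition $\lambda\epsilon^4\ll1$ says that the spin times the squared deficit angle is small. Our result is thus consistent with the flatness constraint \cite{Bonzom,HK}, which concerns large spins at fixed curvature. It gives an explicit cosmological example, with controlled errors, of the regime proposed in \cite{Han,ADH,HHLQ}. In this regime the usual face and vertex amplitudes suffice, without a further constraint such as that of \cite{BDS}.

The result has clear limits. It concerns one 2-complex and the part of the state sum selected by $\chi$. We have not estimated labels far from the reference slab, where other geometric sectors may contribute. The weight $\omega$ depends on the cutoff, though only through its values on static slabs, and we have not computed it in closed form. Since $\omega$ has compact support, the constraint is imposed with a finite width, and $W$ is not an exact solution of the Wheeler-DeWitt equation. Finally, one slab describes a small relative change of the scale factors. A finite expansion, or the approach to the singularity, would need a number of slabs that grows with $\lambda$, and control of the errors as they accumulate. This remains open.

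\appendix

\section{Convergence and large boosts}
\label{appA}

We prove (i). Finiteness for 3-edge-connected graphs is known \cite{BaezBarrett,Kaminski}. We include a short proof for our graphs because the tail estimate uses the same bound.

The $g_{ve}$ define points of hyperbolic space. For a link of length $L$, write $G=e^{L\sigma_3/2}$ after absorbing two rotations into $\xi$ and $\xi'$. Put $z=(\sqrt t,\sqrt{1-t}\,e^{i\varphi})$, so that $dz=dt\,d\varphi/2\pi$ and
\begin{equation}
D=\|G^\dagger z\|^2=te^L+(1-t)e^{-L}\,,\qquad \int_0^1\frac{dt}{D}=\frac{L}{\sinh L}=:K(L)\le1\,.
\end{equation}
Eq.(\ref{P}) gives $|P_j|\le(2j+1)K$. Moreover, $K^\alpha$ is integrable over hyperbolic space for $\alpha>2$.

The octahedral graph is edge-transitive, so each of its 12 links lies in a fraction $5/12$ of its spanning trees. The product of $K$ over its links is therefore the geometric mean, over spanning trees, of the products of $K^{12/5}$ along the tree. By H\"older's inequality its integral, with one node fixed, is at most $(\int K^{12/5})^5<\infty$. An extra link is bounded by $1$. An extra node is integrated first, using three of its links, and gives at most $\int K^3$. This proves convergence and the polynomial bound.

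For the tail we do the $\varphi$ integral before taking absolute values. Let $t'=te^L/D$ and
\begin{equation}
Y_0=|\xi_0\xi_0'|\sqrt{tt'}\,,\qquad Y_1=|\xi_1\xi_1'|\sqrt{(1-t)(1-t')}\,.
\end{equation}
The binomial theorem gives
\begin{equation}
|P_j|\le(2j+1)\int_0^1\frac{dt}{D}\sum_{n=0}^{2j}\binom{2j}{n}^2Y_0^{2j-n}Y_1^n\le(2j+1)\int_0^1\frac{dt}{D}\big(\sqrt{Y_0}+\sqrt{Y_1}\big)^{4j}\,.
\end{equation}
Since $t(1-t')\le e^{-2L}$, one of $Y_0,Y_1$ is at most $e^{-L/2}$. Let $\alpha\in[0,\pi/2]$ be the angle, at either end of the link, between the geodesic and the line spanned by the normal. Both $Y_0$ and $Y_1$ are at most $\cos(\alpha/2)$. Hence
\begin{equation}
|P_j|\le(2j+1)K(L)\Big(\sqrt{\cos(\alpha/2)}+e^{-L/4}\Big)^{4j}\,.
\label{tail}
\end{equation}

Every link of our graphs lies on a 3-cycle dual to an edge of the cell. At each node of such a cycle the two normals belong to adjacent faces of a polyhedron. For labels near the reference labels, their lines make an angle of at least $3\alpha_0$, for some fixed $\alpha_0>0$. Suppose that a link is longer than $R$, and let $L_1\le L_2\le L_3$ be the sides of its geodesic triangle. Then $L_3>R$ and $L_2>R/2$. By the hyperbolic half-angle formula, the angle $\alpha'$ between the two longest sides satisfies
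\begin{equation}
\sin^2\frac{\alpha'}2\le\frac{\sinh^2(L_1/2)}{\sinh L_2\,\sinh L_3}\le\frac{1}{2\sinh R}\,.
\end{equation}
For large $R$ we have $\alpha'<\alpha_0$. One of these two sides must then make an angle of at least $\alpha_0$ with its normal. On that link the bracket in Eq.(\ref{tail}) is below a constant smaller than one, provided $R$ is large enough. All spins are of order $\lambda$ and the product of the $K$ is integrable, so this region is exponentially suppressed. Its complement, where all links have length at most $R$, is compact.

\section{Solution of the critical point equations}
\label{appB}

\subsection{One vertex with fixed labels}

We prove (ii). Denote the nodes by $A,B,C,\dots$, and let $n_{AB}$ be the normal at $A$ on the link $AB$. The group acts on $\mathbb C^3$ by the adjoint representation, as $\mathrm{SO}(3,\mathbb C)$. The matrix $M$ is diagonal exactly when
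\begin{equation}
g_An_{AB}=g_Bn_{BA}=:J_{AB}\,.
\end{equation}
Take the 3-cycle of the walls $(1,+),(2,+),(3,+)$. The labels fix the Gram matrix of its three vectors $J$. In the geometric solution these generate the translations along the sides of a non-degenerate hyperbolic triangle. They form a basis of a real form $\mathfrak{sl}(2,\mathbb R)$, so they are independent over $\mathbb C$ and the Gram matrix is invertible. The three vectors are thus determined up to $\mathrm O(3,\mathbb C)$, which leaves two possibilities modulo $\mathrm{SO}(3,\mathbb C)$.

An element of $\mathrm{SO}(3,\mathbb C)$ is determined by the images of two non-parallel real vectors. So each possibility fixes the three $g$'s of the cycle up to sign. Every other node is joined to this cycle by two links with non-parallel normals, and is fixed as well. There are therefore at most two solutions, and section \ref{model} exhibits two. The same argument applies to nearby labels, and shows that the solutions have no first order deformations at fixed labels.

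\subsection{The whole complex with free labels}

We prove (iii). Consider a solution near one of the reference solutions, and let $U_A$ be the image of $(1,\vec0)$ under the Lorentz transformation $g_A$. By Eq.(\ref{diag}), $U_B$ is a combination of $U_A$ and $g_A(0,n_{AB})$. For a 3-cycle $ABC$ dual to an edge of the cell, $U_A,U_B,U_C$ are independent. The line orthogonal to them is spanned by $g_A(0,n_{AB}\times n_{AC})$, and equally by the corresponding vectors at $B$ and $C$. Consequently, if two sides of the face $AB$ are dual to 3-cycles, the angle between them is the same in the frames of $A$ and $B$. This is the angle matching of \cite{DS}.

\emph{Triangles.} Let $f$ be a triangle of a bulk polyhedron $e$. The vectors $n_{ef}\times n_{ef'}$, for the three faces $f'$ adjacent to $f$ in the reference polyhedron, give three directions in a plane. Together with the area $j_f/\lambda$ they define a Euclidean triangle. We claim that it does not depend on $e$. Take $f=(k,\nu_k;s_l,s_m)$. In each of its four cells, its two struts lie in exactly three facets. So does its base, except in the cell $\nu_l=\nu_m=-\nu_k$, where the base lies in four walls. Thus all angles match across three of the four cells. These three cells connect all four polyhedra around $f$, which proves the claim.

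\emph{Lengths.} At a four-valent edge, closure means that the normals and areas are those of a tetrahedron. Its triangles therefore assign the same length to a common side. A strut lies in six triangles, labelled by $(k,\nu_k)$. The triangles $(k,+)$ and $(l,-)$ belong to a common tetrahedron whenever $k\ne l$, and these pairs connect all six. A boundary edge is the base of four triangles, labelled by $(s_l,s_m)$. Any two that differ in one sign belong to a common tetrahedron. Hence each strut and each boundary edge has a single, well-defined length.

\emph{Pyramids.} At a five-valent edge, lay off the four struts from a common apex, with these lengths, along the directions $n_{ef}\times n_{ef'}$. Two consecutive struts span a triangle congruent to the one found above, since two sides and the included angle agree. Its third side is then orthogonal to the normal of the quadrilateral face. So the four end points are coplanar, and we have a pyramid with the given normals and triangle areas. By closure, the area of its base is the boundary area. By angle matching with the box, the base is a rectangle. The boundary edges thus have the lengths $a_k$ and $b_k$.

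For a point above a rectangle, the squared distances to the two pairs of opposite corners have equal sums. Applied to the pyramids, this says that the squared strut length, as a function of $s\in\{\pm\}^3$, has vanishing mixed second differences. It therefore equals $\mu+\sum_ks_kw_k$ for some $\mu$ and $w$. Tetrahedra and rectangular pyramids are determined by their edge lengths. So all spins and normals are those of the slab $(a,b,\mu,w)$, up to a rotation at each edge. The first part of this appendix then fixes the group elements, and $\zeta=0$ fixes the $z$.

Each step above uses only smooth functions, and divides only by quantities that are non-zero at the reference solution. The argument therefore holds equally when all variables are expanded to first order in a deformation and the equations are imposed to that order. This completes the proof of (iii).

\end{document}
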